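\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\X}{\mathcal X}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}

\title[Automorphism groups in families]{How often the automorphism group jumps in a family of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J42, 14J50, 11D09}

\begin{document}

\begin{abstract}
In a non-trivial one-parameter projective family of hyperk\"ahler manifolds, order by discriminant the fibers at which the Picard number jumps. We show that for almost all of them the biregular automorphism group contains the generic one, up to finite groups, with infinite index, and has an element of positive entropy. Nothing is assumed on the deformation type or on $b_2$. The proportion of exceptions up to discriminant $T$ is $O(1/\sqrt{\log T})$, and this order is attained by K3 surfaces of every degree.
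\end{abstract}

\maketitle

\section*{Introduction}

Oguiso \cite{Og1,Og2} proved two facts about a non-trivial projective family of K3 surfaces over a small disk. The generic automorphism group embeds, up to finite groups, in the automorphism group of all but finitely many fibers. Moreover, the fibers with infinite automorphism group are dense.

These results have recently been extended to hyperk\"ahler manifolds, with birational self-maps in place of automorphisms. Denisi, Onorati, Rizzo and Viktorova \cite{DORV} proved the first statement, and also the second for the known deformation types. Amerik, Soldatenkov and Verbitsky \cite{ASV} proved the second for $b_2\ge6$. Under the same assumption, Denisi, Oguiso, Onorati, Rizzo and Viktorova \cite{DOORV} found birational self-maps of positive algebraic entropy over a dense set. The biregular version is left open in \cite[Remark 1.3]{ASV}, and those authors expect the condition on $b_2$ to be unnecessary.

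We prove the biregular version for all hyperk\"ahler manifolds. Our main concern, however, is a finer question which already arises for K3 surfaces: \emph{at how many of the special fibers does the automorphism group actually become larger?}

We work over $\C$. A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. K3 surfaces are included. Let
\[
\varphi:\X\to\Delta=\{t\in\C : |t|<1\}
\]
be a smooth family of hyperk\"ahler manifolds. A marking identifies each $H^2(\X_t,\Z)$, with its Beauville--Bogomolov form, with one lattice $\Lambda$ of signature $(3,b_2-3)$. We assume that $\varphi$ is \emph{non-trivial}, i.e.\ its period map is not constant. We also assume that it is \emph{projective}, so that some $h\in\Lambda$ is ample on every fiber. Put
\[
\Lambda_t=\NS(\X_t),\qquad \Lambda^0=\bigcap_t\Lambda_t,\qquad L=(\Lambda^0)^\perp,\qquad n=\operatorname{rank}L .
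\]
As in \cite{Og1}, a point $t$ is \emph{generic} if $\Lambda_t=\Lambda^0$ and \emph{special} otherwise. The special points form a countable set $\mathcal S$.

Let $M$ and $M_t$ be the orthogonal projections of $\Lambda$ and $\Lambda_t$ to $L\otimes\Q$. The lattice $M_t$ is negative definite. We define the \emph{height} of $t\in\mathcal S$ by
\[
H(t)=\min\{-(v^2): 0\ne v\in M_t\}.
\]
When the Picard number jumps by one, $H(t)=|\det\Lambda_t|/|\det\Lambda^0|$. Fix any open disk $U$ with $\overline U\subset\Delta$, and for $\mathcal A\subset\mathcal S$ put
\[
\nu(\mathcal A,T)=\#\{t\in\mathcal A\cap U: H(t)\le T\}.
\]
Estimates for $\nu$ are meant for large $T$, with constants depending on $\varphi$ and $U$. Finally, let $G_t\subset\Aut(\X_t)$ be the subgroup acting trivially on $L$, and set
\[
\mathcal D=\{t\in\mathcal S: [\Aut(\X_t):G_t]=\infty\text{ and $\X_t$ has an automorphism of positive entropy}\}.
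\]

\begin{mainthm}
There is a constant $H_0$, depending only on the deformation type of the fibers, with the following properties.
\begin{enumerate}
\item The set $\mathcal F=\{t\in\mathcal S:H(t)\le H_0\}$ meets each compact subset of $\Delta$ in a finite set. The groups $G_t$, $t\in\Delta-\mathcal F$, are all isomorphic to one group $G^0$. For generic $t$, the index $[\Aut(\X_t):G_t]$ is bounded in terms of $b_2$.
\item Every $t\in\mathcal S-\mathcal F$ with $\rho(\X_t)\ge3$ lies in $\mathcal D$. In particular, $\mathcal S-\mathcal F\subset\mathcal D$ if $\operatorname{rank}\Lambda^0\ge2$.
\item In every case almost all special points lie in $\mathcal D$. More precisely,
\[
\nu(\mathcal S,T)\asymp T^{n/2},\qquad \nu(\mathcal S-\mathcal D,T)\ll \frac{T^{n/2}}{\sqrt{\log T}} .
\]
\item Suppose that the fibers are K3 surfaces, of any degree $(h^2)$, and that they all have Picard number at most $2$. Then
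\[
\frac{\nu(\{t\in\mathcal S:|\Aut(\X_t)|<\infty\},T)}{\nu(\mathcal S,T)}\asymp\frac1{\sqrt{\log T}} .
\]
\end{enumerate}
\end{mainthm}

\begin{cor}
In any smooth proper family of projective hyperk\"ahler manifolds over a connected complex manifold, with non-constant period map, the fibers having a biregular automorphism of positive entropy lie over a dense subset of the base.
\end{cor}

The main Theorem and the Corollary are proved in Section 1.

The hypothesis of (4) holds for a very general disk in the moduli space of polarized K3 surfaces of any degree, because the locus $\rho\ge3$ is a countable union of subvarieties of codimension two. So the bound in (3) is optimal in every degree. For example, take a disk of smooth members in a very general pencil of quartics. It has $\asymp T^{21/2}$ special members of height at most $T$, and $\asymp T^{21/2}/\sqrt{\log T}$ of them have finite automorphism group. By (2), some restriction on the Picard numbers is needed in (4). We determine orders of magnitude only, not asymptotic constants.

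For K3 surfaces, the entropy assertion in (2) also follows from Nikulin's finiteness theorems for reflective lattices; see \cite{Ni} and \cite{DOORV}. In higher dimension the ample cone need not be a chamber of a reflection group. We therefore adapt the idea behind those theorems, the method of narrow parts of polyhedra. For families over algebraic curves, Tayou \cite{Ta} proved equidistribution of special points counted with multiplicities. In (3) the disk is arbitrary and each point is counted once. The sieve used in (3) is Serre's \cite{Se}.

The lower bound in (4) needs integral solutions of Pell-type equations, which local conditions do not guarantee. They are supplied by the following result.

\begin{prop}\label{pell}
Fix $d\ge1$. For large $X$ there are $\gg_d X/\sqrt{\log X}$ squarefree integers $m\in(X/2,X]$, prime to $2d$, with the following property. For some $g\mid d$, there is an even lattice of rank $2$ and determinant $-4dmg^2$ which contains a primitive vector of square $2d$ and a vector of square $-2$.
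\end{prop}

For $d=1$ this concerns the negative Pell equation. There the order of magnitude is due to Fouvry and Kl\"uners \cite{FK2}, and the asymptotic formula to Koymans and Pagano \cite{KP1}. The paper \cite{KP2} treats a related equation attached to a prime $\equiv3\bmod4$. We prove Proposition \ref{pell} for all $d$ in Section 2.

To cover all hyperk\"ahler manifolds, we also need to bound the walls of the ample cone. Amerik and Verbitsky \cite{AV2,AV3} did this for $b_2\ge5$. A non-trivial projective family has $b_2\ge4$, and the remaining case is proved in Section 3.

\begin{prop}\label{wall}
In a deformation class with $b_2=4$, the squares of the primitive wall (MBM) classes are bounded.
\end{prop}

\section{Proof of the main Theorem}

All marked manifolds are taken in the connected component of the marked moduli space containing our fibers. We use the following facts for a projective marked manifold $Y$. A \emph{facet} is a face of codimension one of the nef cone which meets the positive cone.

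\begin{itemize}
\item[(T)] The monodromy group $\Mon$ has finite index in $O(\Lambda)$. The image of $\Aut(Y)$ in $O(\Lambda)$ consists of the Hodge isometries in $\Mon$ which send some ample class to an ample class \cite{Ve,Ma}. The kernel is finite and deformation invariant \cite[Theorem 2.1]{HT}.
\item[(W)] There is a $\Mon$-invariant set of primitive negative vectors of $\Lambda$, the \emph{wall classes} or MBM classes, with two properties \cite{AV1}. The ample cone of $Y$ is one of the chambers cut out in the positive cone by the hyperplanes $z^\perp$, for wall classes $z\in\NS(Y)$. Each such $z^\perp$ contains a facet for some marked manifold with the same period as $Y$.
\item[(B)] There is an integer $B\ge1$ with $-B\le(z^2)$ for all wall classes $z$ (\cite{AV2,AV3} and Proposition \ref{wall}). Hence the walls are locally finite in the positive cone. If $b_2\ge5$, then $\Aut(Y)$ has finitely many orbits of facets \cite{AV1,AV2,AV3}.
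\end{itemize}

We take $H_0=b_2(37B)^{b_2}$.

Let $\omega_t\in L\otimes\C$ be a period vector depending holomorphically on $t$, and put
\[
P_t=\{v\in L\otimes\R:(v,\omega_t)=0\}.
\]
This space is negative definite of dimension $n-2$, and $M_t=M\cap P_t$. Fix a Euclidean norm on $L\otimes\R$. For $t\in\mathcal S$, let $\lambda(t)$ be the least norm of a non-zero vector of $M_t$. By compactness, $H(t)\asymp\lambda(t)^2$ on $\mathcal S\cap U$.

\begin{claim}\label{count}
Each non-zero $v\in M$ lies in $M_t$ for only $O(1)$ points $t\in U$. There is a non-empty open cone $\Omega\subset L\otimes\R-\{0\}$ contained in $\bigcup_{t\in U}P_t$. Moreover, $\nu(\mathcal S,T)\asymp T^{n/2}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{count}]
For $0\neq v\in M$ the function $(v,\omega_t)$ is not identically zero, by the definition of $\Lambda^0$. These functions lie in a finite-dimensional space of holomorphic functions on $\Delta$. The non-zero members of such a space have boundedly many zeros in $\overline U$, by Hurwitz's theorem and compactness of the unit sphere. This proves the first assertion, and gives
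\begin{equation}\label{upper}
\#\{t\in\mathcal S\cap U:\lambda(t)\le R\}\ll R^n\quad\text{for all }R>0.
\end{equation}

Fix $t_0\in U$. As $P_t$ is not constant, there is $v_0\in P_{t_0}$ with $(v_0,\omega_t)\not\equiv0$. By Rouch\'e's theorem, as in \cite{Og2}, the function $(v,\omega_t)$ has a zero in $U$ for all $v$ near $v_0$. This gives $\Omega$.

For some $c>0$ and all large $R$, the cone $\Omega$ contains at least $cR^n$ vectors of $M$ of norm at most $R$. Each lies in some $M_t$ with $t\in U$. If $2^{-j-1}R<\lambda(t)\le2^{-j}R$, then $M_t$ has $O(2^{j(n-2)})$ vectors of norm at most $R$. By \eqref{upper} there are $O(2^{-jn}R^n)$ such $t$. So the points with $j\ge J$ account for $O(4^{-J}R^n)$ vectors, which is less than $cR^n/2$ for a suitable fixed $J$. Each of the other points accounts for $O(1)$ vectors. Hence there are $\gg R^n$ points with $\lambda(t)\le R$.
\end{proof}

\begin{proof}[Proof of Theorem (1)]
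The assertion on $\mathcal F$ follows from \eqref{upper}.

Let $t\notin\mathcal F$, and let $z\in\Lambda_t-\Lambda^0$ be a wall class. Write $z=z_0+z_1$ with $z_0\in\Lambda^0\otimes\Q$ and $z_1\in M_t$. Then $(z_0^2)\ge H(t)-B>0$, so $z^\perp$ misses the positive cone of $\Lambda^0$. Thus the ample classes of $\X_t$ lying in $\Lambda^0\otimes\R$ form the chamber $A^0\ni h$ cut out by the wall classes in $\Lambda^0$. By (T), the image of $G_t$ in $O(\Lambda)$ is
\[
\{g\in\Mon: g|_L=\mathrm{id},\ g(h)\in A^0\},
\]
which does not depend on $t$.

An element $f\in G_t$ acts on the Kuranishi family of $\X_t$. By the local Torelli theorem, it fixes the points of the base whose period lies in $L\otimes\C$. Hence $f$ extends to $\X$ over a neighborhood of $t$. The extension is unique, since the fibers have no vector fields. For a given $g$, the number of $f$ with $f^*=g$ is finite and independent of $t$, by (T). So the pairs $(t,f)$ with $f^*=g$ form a covering of the connected space $\Delta-\mathcal F$. Lifting a path gives isomorphisms between the groups $G_t$.

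For generic $t$, the lattice $L$ is the transcendental lattice. The group $\Aut(\X_t)$ acts on it through a finite cyclic group whose order has Euler function at most $b_2$ \cite{Be}. This bounds the index.
\end{proof}

\begin{proof}[Proof of Theorem (2)]
Let $t\in\mathcal S-\mathcal F$, and suppose that $N=\Lambda_t$ has rank $\rho\ge3$. Then $b_2\ge5$. Let $C\subset N\otimes\R$ be the open positive cone. Assume that $t\notin\mathcal D$. Then a subgroup $G$ of finite index in $\Aut(\X_t)$ fixes
\[
\text{(i) every vector of $M_t$,}\qquad\text{or}\qquad\text{(ii) a non-zero isotropic vector $e\in N$.}
\]
Indeed, (i) holds if $G_t$ has finite index. Otherwise $\Aut(\X_t)$ is infinite and has zero entropy. By the Gromov--Yomdin theorem its elements have spectral radius $1$ on $N$, and (ii) holds by \cite[Theorem 2.1]{Og3}.

The elements of $\Mon$ which preserve $C$ and act trivially on $N^\perp$ form a subgroup $\Gamma$ of finite index in $O(N)$. It has finite covolume in a hyperbolic space of dimension at least $2$. So all its orbits of rays in $\partial C$ are dense, and its subgroups of finite index act irreducibly on $N\otimes\R$.

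If $N$ had no wall class, then $\Gamma$ would come from $\Aut(\X_t)$, contradicting (i) or (ii). So there is a wall, and its $\Gamma$-translates cross every non-empty open subset of $\partial C$. Therefore
\begin{equation}\label{noopen}
\text{no non-empty open subset of $\partial C$ consists of nef classes.}
\end{equation}

Let $\mathcal N$ be the set of inner normals $\delta$ of the facets, scaled so that $(\delta^2)=-1$. A class $x\in\overline C$ is nef if and only if $(x,\delta)\ge0$ for all $\delta\in\mathcal N$.

We shall use the following remark twice. Let $y\neq0$, and let $x\in C$ be not proportional to $y$. By the Hodge index theorem, the line $x+\R y$ crosses $\partial C$ transversally at a non-zero point $\xi(x)$. Locally, $x\mapsto\xi(x)$ is a continuous open map to $\partial C$.

It follows that $\mathcal N$ spans $N\otimes\R$. For if $y\ne0$ were orthogonal to $\mathcal N$, then $\xi(x)$ would be nef for ample $x$, contrary to \eqref{noopen}.

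In case (i), choose a wall class $z\notin\Lambda^0$ defining a facet, and let $w\in M_t$ be its projection. Since $|(w^2)|\ge H(t)>2B$, we have $(z,w)^2/|(z^2)|>2|(w^2)|$. In case (ii), put $w=e$. In both cases $G$ fixes $w$, so by (B) the maximum
\[
c=\max_{\varepsilon\in\mathcal N}|(\varepsilon,w)|
\]
is attained, say at $\delta$. In both cases $c^2>2|(w^2)|$.

The vector $w+(w,\delta)\delta$ lies in $\delta^\perp$ and has square $(w^2)+c^2>c^2/2$. Let $p\in C$ be its multiple of square $1$. By the choice of $\delta$,
\begin{equation}\label{narrow}
|(\varepsilon,p)|\le\sqrt2\,\bigl(1+|(\varepsilon,\delta)|\bigr)\qquad(\varepsilon\in\mathcal N).
\end{equation}

\begin{claim}\label{span}
The set $\mathcal N'=\{\varepsilon\in\mathcal N:|(\varepsilon,\delta)|<2\}$ spans $N\otimes\R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{span}]
Let $\varepsilon\in\mathcal N-\mathcal N'$. Write $\varepsilon=bp-a\delta+u$ with $u\perp p,\delta$, and put $|u|=\sqrt{-(u^2)}$. Then $|a|\ge2$ and $b^2-|u|^2=a^2-1>0$. The vector $bp+u$ pairs non-negatively with the facet in $\delta^\perp$, so it lies in $C$ and $b>0$. By \eqref{narrow},
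\[
b-|u|\ge\frac{a^2-1}{2b}\ge\frac{|a|-1}{2\sqrt2}>\frac{|a|}6 .
\]
For $x\in\overline C$ we have $(x,\varepsilon)\ge(b-|u|)(x,p)-|a|\,|(x,\delta)|$. So all these $\varepsilon$ are non-negative on
\[
V=\{x\in\overline C: |(x,\delta)|<(x,p)/6\}.
\]

Suppose that $y\ne0$ is orthogonal to $\mathcal N'$, and hence to $\delta$. Take $x_0\in C$ on the facet in $\delta^\perp$, not proportional to $y$. Then $\xi(x_0)\in\delta^\perp$, so $\xi(x)\in V$ for all $x$ near $x_0$. If such an $x$ is ample, then $\xi(x)$ also pairs positively with $\mathcal N'$, and so it is nef. This contradicts \eqref{noopen}.
\end{proof}

The form $2(x,p)^2-(x^2)$ is positive definite, with determinant $|\det N|$ on $N$. By \eqref{narrow} it is at most $37$ on $\mathcal N'$. Hence it is at most $37B$ on the corresponding wall classes. Claim \ref{span} and Hadamard's inequality give
\[
|\det M_t|=|\det N|/|\det\Lambda^0|\le(37B)^{\rho}.
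\]
Hermite's constant in rank $j$ is at most $j$. Thus $H(t)\le H_0$, a contradiction.
\end{proof}

We need one elementary estimate. Let $\mathcal P$ be a set of primes with $\sum_{p\in\mathcal P,\,p\le Y}1/p=\frac12\log\log Y+O(1)$. Let $g\ge0$ be multiplicative, supported on squarefree products of primes of $\mathcal P$, with $g(p)=1/p+O(p^{-2})$ on $\mathcal P$. Then
\begin{equation}\label{half}
\sum_{k\le Y}g(k)\gg\sqrt{\log Y}.
\end{equation}
Indeed, the $k$ with all prime factors at most $Y^\eta$ have total weight $\gg_\eta\sqrt{\log Y}$, and the weighted mean of $\log k$ over them is $O(\eta\log Y)$. For small fixed $\eta$, half of this weight therefore lies on $k\le Y$.

\begin{proof}[Proof of Theorem (3)]
By Claim \ref{count} and (2), it remains to count the $t\in\mathcal S-\mathcal D$ for which $\Lambda_t$ has rank $2$. Then $\Lambda^0$ has rank $1$ and $G_t$ is finite.

Suppose that $\Lambda_t$ has no non-zero vector of square $0,-1,\dots,-B$. Then the ample cone is the positive cone, and Pell's equation gives an isometry of $\Lambda_t$ with an eigenvalue greater than $1$. A power of it extends by the identity on $\Lambda_t^\perp$ to an element of $\Mon$ preserving the positive cone. By (T) and the Gromov--Yomdin theorem, $t\in\mathcal D$.

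Put $a=(h^2)$. Let $Q(v)=-\kappa^2(v^2)$, where the integer $\kappa>0$ makes $Q$ integral on $M$. Let $t\notin\mathcal D$ be as above, and let $v$ generate $M_t$. Some $\alpha h+\beta v$, with $\alpha,\beta\in\Q$ and $\beta\ne0$, has square in $\{0,-1,\dots,-B\}$. So $Q(v)$ is represented over $\Q$ by $ax^2+ky^2$ for some $1\le k\le B$. Hence $Q(v)$ has even valuation at every odd prime $p$ with $\leg{-ak}{p}=-1$.

Since $n\ge3$, the form $Q$ has $p^{n-1}+O(p^{n-2})$ non-singular zeros modulo a large prime $p$. A proportion $1-1/p$ of their lifts modulo $p^2$ give $Q$ valuation exactly one. So, for these primes $p$, the vector $v$ avoids a proportion $g(p)=1/p+O(p^{-2})$ of $M/p^2M$.

The large sieve with moduli $p^2$ \cite{Se} bounds the number of such $v$ of norm at most $R$ by $O\bigl(R^n/\sum_{j\le R^{1/4}}g(j)\bigr)$, where $g$ is extended multiplicatively to squarefree $j$. As $-ak$ is not a square, \eqref{half} applies and gives $O(R^n/\sqrt{\log R})$. Sum over $k$, take $R\asymp\sqrt T$, and use the first assertion of Claim \ref{count}.
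\end{proof}

\begin{proof}[Proof of Theorem (4)]
By (3), only the lower bound is needed. Special points exist, so we may assume that $\Lambda^0=\Z h$. Then $n=21$; put $(h^2)=2d$. Primitive vectors of equal square in the K3 lattice are equivalent, so $\Lambda=\Lambda'\oplus E_8(-1)$ with $h\in\Lambda'$. Accordingly $M=M'\oplus E_8(-1)$, with $M'$ of rank $13$. Choose $u=u'+u''\in\Omega$, decomposed in the same way, with $(u^2)=-1$ and $u''\ne0$.

Apply Proposition \ref{pell} with $X=T/(2d^2)$. For one of the resulting integers $m$, let $N$ be the corresponding lattice. Extend its vector of square $2d$ to a basis, and let $b$ be the product of the two basis vectors. Put $R^2=2mg^2$, so that $R^2\le T$ and $R^2\asymp T$. From $\det N=-2dR^2$ we get $R^2\equiv b^2/(2d)\pmod 2$.

The projections $v'$ of the vectors $x'\in\Lambda'$ with $(x',h)=b$ form a coset of $h^\perp\cap\Lambda'$ in $M'$. For each of them $R^2+(v'^2)$ is an even integer. There are $\gg R^{13}$ such $v'$ with $v'/R$ in a fixed small neighborhood of $u'$. For these, $R^2+(v'^2)$ is close to $R^2|(u''^2)|$ in ratio.

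The lattice $E_8$ has $240\sigma_3(j)$ vectors of square $2j$, and their directions equidistribute as $j\to\infty$ \cite[Chapter 11]{Iw}. So for each $v'$ there are $\gg R^6$ vectors $v''\in E_8(-1)$, with direction close to that of $u''$, such that $v=v'+v''$ has square $-R^2$. We obtain $\gg R^{19}$ vectors $v\in\Omega$.

Each $v$ lies in $M_t$ for some $t\in U$, and then $H(t)\le T$. The vectors $h$ and $x'+v''$ span a copy of $N$ in $\Lambda_t$. So $\X_t$ has Picard number $2$ and a class of square $-2$, and $\Aut(\X_t)$ is finite \cite{PSS}.

If $v$ is $j$ times a generator of $M_t$, then $j^2|\det\Lambda_t|=4dmg^2$. As $m$ is squarefree and prime to $2d$, we get $j^2\mid4d^3$. Thus each $t$ arises from $O(1)$ vectors $v$, even as $m$ varies. This gives $\gg T^{19/2}\cdot T/\sqrt{\log T}$ points $t$.
\end{proof}

\begin{proof}[Proof of Corollary]
Any non-empty open subset of the base contains a disk with non-constant period map. An ample class at a generic point of this disk lies in $\Lambda^0$, and it stays ample nearby. Apply (3) over a smaller disk.
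\end{proof}

\section{Proof of Proposition \ref{pell}}

Write $d=d_0f^2$ with $d_0$ squarefree. We shall find enough $m$ for which there are integers $x,y$ with
\begin{equation}\label{goal}
my^2-d_0x^2=1,\qquad \ell^3\nmid y\ \text{ for every prime }\ell\mid f .
\end{equation}
This suffices. Let $g$ be the part of $y$ composed of primes dividing $f$, so that $g\mid d$. The lattice $N_0=\langle2d_0\rangle\oplus\langle-2mg^2\rangle$ contains the primitive vector $r=(x,y/g)$ of square $-2$. The sublattice $N=\Z r+fN_0$ has index $f$, hence determinant $-4dmg^2$. It contains the vector $(f,0)$ of square $2d$. This vector is primitive in $N$, because $y/g$ is prime to $f$.

The equation in \eqref{goal} will be solved by making a R\'edei matrix invertible. We bound a first moment, in the spirit of \cite{FK1}, and then adjoin primes one at a time, as in \cite{Ge}. The condition on $y$ will come from a reciprocity law of Scholz--R\'edei type; compare \cite{St}. Constants in this section depend only on $d$. We use Kronecker symbols, and $(\cdot,\cdot)_v$ is the Hilbert symbol.

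Put $F=\Q(\sqrt{-d_0})$. Let $\mathcal P$ be the set of primes $p\nmid2d$ which split in $F$. Let $\mathcal M$ be the set of squarefree products of such primes, and let $\omega(k)$ be the number of prime factors of $k$. Let $D_0$ be the discriminant of $\Q(\sqrt{d_0})$, with $D_0=1$ if $d_0=1$. Put $v^*=(-1)^{(v-1)/2}v$ for an odd prime $v$. If $D_0$ is even, define $2^*$ by $D_0=\prod_{v\mid D_0}v^*$.

Consider pairs $(k,s)$, where $k\in\mathcal M$ and $s=(s_p)_{p\mid k}$ is a family of signs. We attach to $(k,s)$ a square matrix $A(k,s)$ over $\mathbf F_2\cong\{\pm1\}$, indexed by the primes dividing $D_0k$:
\[
A_{vw}=\leg{v^*}{w}\ \ (v\ne w),\qquad A_{ww}=\leg{D_0/w^*}{w}\ \ (w\mid D_0),\qquad A_{pp}=s_p\ \ (p\mid k).
\]
Its kernel consists of the positive squarefree $e\mid D_0k$ with $\prod_{w\mid e}A_{vw}=1$ for all $v$. Give the pair $(k,s)$ the weight $1/(2^{\omega(k)}k)$. Let $W_c(Y)$ be the total weight of the pairs with $k\le Y$ and corank at most $c$.

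\begin{claim}\label{moment}
There is $c$ such that $W_c(Y)\gg\sqrt{\log Y}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{moment}]
By \eqref{half}, the pairs with $k\le Y$ have total weight $\gg\sqrt{\log Y}$. So it suffices to show that the weighted sum of $|\ker A(k,s)|$ over them is $O(\sqrt{\log Y})$.

Write a kernel element as $e=e_0a$, with $e_0\mid D_0$ and $k=ab$. The rows $p\mid a$ determine the signs $s_p$. The rows $p\mid b$ require $\leg{e_0a}{p}=1$. For a real character $\chi$ put
\[
E(\chi,Y)=\prod_{p\in\mathcal P,\ p\le Y}\Bigl(1+\frac{\chi(p)}{2p}\Bigr)\ll(\log Y)^{1/4}.
\]
Fix $e_0$ and put $\chi_a=\leg{4e_0a}{\cdot}$. The sum of $1/b$ over the admissible $b$ is $O((\log Y)^{1/4}E(\chi_a,Y))$. Hence we need
\begin{equation}\label{need}
\sum_{a\in\mathcal M,\ a\le Y}\frac{E(\chi_a,Y)}{2^{\omega(a)}a}\ll(\log Y)^{1/4}.
\end{equation}

Let $\chi_F$ be the character of $F$. Suppose that $\chi$ has modulus $j$, and that $\chi$ and $\chi\chi_F$ are non-principal. With $\sigma=1+1/\log Y$, we have
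\begin{equation}\label{Lbound}
E(\chi,Y)\ll\bigl(L(\sigma,\chi)L(\sigma,\chi\chi_F)\bigr)^{1/4}\ll\sqrt{\log j}.
\end{equation}

Put $Z=(\log Y)^{10}$. The term $a=1$ in \eqref{need} is acceptable. By \eqref{Lbound}, the terms $1<a\le Z$ contribute $O((\log Z)^{3/2})$.

For the other terms we use the bilinear estimate \cite[Lemma 15]{FK1}
\[
\sum_{a\le I}\sum_{b\le J}\alpha_a\beta_b\leg ab\ll IJ\,(I^{-1/4}+J^{-1/4}),
\]
valid for bounded coefficients supported on odd squarefree integers. Dyadic decomposition gives
\[
\sum_{a\in\mathcal M,\ Z<a\le Y}\frac1a\,\Bigl|\sum_{p\in\mathcal P,\ Z<p\le Y}\frac{\chi_a(p)}p\Bigr|\ll(\log Y)^2Z^{-1/4}\ll1 .
\]
So the $a$ whose inner sum exceeds $1$ contribute $O((\log Y)^{1/4})$ to \eqref{need}.

For the remaining $a$ we have $E(\chi_a,Y)\ll E(\chi_a,Z)$. By positivity, extend the sum to all $a\in\mathcal M$ with prime factors at most $Y$. Expand $E(\chi_a,Z)$ and sum over $a$ first. The result is at most
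\[
\sum_j\frac1j\,E\Bigl(\leg{\cdot}{j},Y\Bigr)\ll(\log Y)^{1/4}+(\log Z)^2,
\]
where $j\in\mathcal M$ has all prime factors at most $Z$, and \eqref{Lbound} is used for $j>1$. This proves \eqref{need}.
\end{proof}

Let $\Gamma(k)\subset F^*/F^{*2}$ be the group of classes with even valuation at all primes not dividing $2dk$. Its order is $O(4^{\omega(k)})$. For $\gamma\in\Gamma(k)$, let $\psi_\gamma$ be the Hecke character of $F(\sqrt\gamma)/F$. Its conductor divides $8dk$.

\begin{claim}\label{regular}
Let $X$ be large. Outside a set with $\sum1/k=O(1)$, every $k\in\mathcal M$ with $k\le X^{1/40}$ has the following property. Let $\gamma_1,\dots,\gamma_j\in\Gamma(k)$ be independent, and let $2\sqrt X\le u\le X$. Then any prescribed signs $\psi_{\gamma_i}(\fq)$ occur, at some prime $\fq\mid q$ of $F$, for $\gg2^{-j}u/\log X$ primes $q\in\mathcal P\cap(u/2,u]$.
\end{claim}

We call such $k$ \emph{regular}.

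\begin{proof}[Proof of Claim \ref{regular}]
Put $\mathcal L=\log X$. Since $\sum_{k\in\mathcal M,\,k\le X}4^{\omega(k)}/k\ll\mathcal L^2$, we may discard the $k$ with $4^{\omega(k)}>\mathcal L^2$.

Call a class $\gamma\ne1$, lying in $\Gamma(k)$ for some $k\le X^{1/40}$, \emph{bad} if
\[
\Bigl|\sum_{N\fq\le u}\psi_\gamma(\fq)\Bigr|>u\mathcal L^{-4}\quad\text{for some }u\in[\sqrt X,X].
\]
If $\Gamma(k)$ has no bad class, the property follows from orthogonality and the prime ideal theorem. Here we use that $2^j\ll\mathcal L^2$, and that primes of degree two are negligible.

To count bad classes, replace $\mathcal L^{-4}$ by $\mathcal L^{-4}/2$ and restrict $u$ to a geometric progression of ratio $1+\mathcal L^{-5}$. This progression has $O(\mathcal L^6)$ terms. For $\gamma\ne\gamma'$, the character $\psi_\gamma\psi_{\gamma'}$ is non-principal, with a modulus of norm $O(X^{1/10})$. Counting lattice points in residue classes gives
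\[
\sum_{N\mathfrak a\le u}\psi_\gamma\psi_{\gamma'}(\mathfrak a)\ll X^{1/10}u^{1/2}\ll u^{7/10}.
\]
Suppose that $J$ classes are bad at $u$. Add their sums with suitable signs, apply Cauchy--Schwarz in $\fq$, and extend the sum of squares to all ideals. We get
\[
(Ju\mathcal L^{-4})^2\ll u\,(Ju+J^2u^{7/10}),
\]
so $J\ll\mathcal L^8$. Hence there are $O(\mathcal L^{14})$ bad classes in all.

Let $k_\gamma$ be the least $k$ with $\gamma\in\Gamma(k)$. By the Siegel--Walfisz theorem for $F$ \cite{Go}, a character whose conductor has norm at most a fixed power of $\mathcal L$ is not bad. Thus $k_\gamma>\mathcal L^{15}$ for bad $\gamma$. The multiples $k\le X$ of these $k_\gamma$ have $\sum1/k\ll\mathcal L^{14}\cdot\mathcal L\cdot\mathcal L^{-15}=1$.
\end{proof}

\begin{claim}\label{invertible}
$W_0(Y)\gg\sqrt{\log Y}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{invertible}]
We show that the bound of Claim \ref{moment} for some $c\ge1$ implies the same bound for $c-1$.

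Let $k\le X^{1/40}$ be regular, and let $A(k,s)$ have corank $c$. Choose $e\ne1$ in its kernel. Choose a non-empty set $I$ of rows whose product is trivial, and put $I^*=\prod_{v\in I}v^*$.

Neither $e$ nor $I^*$ is a square in $F$. This is clear for $e$. If $I^*$ were a square, it would be the discriminant of $F$. Then $D_0/I^*=-4$, so $d_0\equiv3\bmod4$ and $I$ is the set of primes dividing $d_0$. For a prime $w\mid d_0$ with $w\equiv3\bmod4$ we would get $\prod_{v\in I}A_{vw}=\leg{-4}{w}=-1$, a contradiction.

By Claim \ref{regular}, the primes $q\in\mathcal P\cap(\sqrt X,X]$ with $\leg eq=\leg{I^*}q=-1$ satisfy $\sum1/q\gg1$. For either sign $s_q$, the matrix of $(kq,(s,s_q))$ is $A(k,s)$ with one more row and column. Since $\leg{I^*}q=-1$, no element of its kernel is divisible by $q$. Since $\leg eq=-1$, the new row removes $e$ from the old kernel. So the corank is $c-1$.

The product $kq\le X^2$ determines $k$ and $q$. Therefore $W_{c-1}(X^2)\gg W_c(X^{1/40})-O(1)$.
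\end{proof}

Now fix $(k,s)$ with $A=A(k,s)$ invertible. We consider $m=kq$, where $q\nmid 2dk$ is a prime such that
\begin{equation}\label{local}
m\in\Q_w^{*2}\ \text{ for all }w\mid2d,\qquad \leg{D_0m/p^*}{p}=s_p\ \text{ for all }p\mid k .
\end{equation}
These conditions prescribe $\leg\gamma q$ for $\gamma=-1$ and for the primes $\gamma\mid2dk$. The only relation among these classes in $F^*/F^{*2}$ is that $-d_0$ is a square. It is respected, since \eqref{local} gives $\leg{-d_0}q=\leg{-d_0}k=1$. In particular $q\in\mathcal P$.

Put $D=d_0m$. The field $\Q(\sqrt D)$ has discriminant $D_0m$. The usual formulas for genus characters give
\begin{equation}\label{genus}
A_{vw}=(w,D)_v\qquad(v,w\mid D_0k).
\end{equation}
Also $(m,D)_v=(m,-d_0)_v=1$ at every place $v$.

\begin{claim}\label{solve}
The equation $my^2-d_0x^2=1$ has a solution in integers.
\end{claim}

\begin{proof}[Proof of Claim \ref{solve}]
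We use Legendre's descent. Let $t^2-Du^2=1$ be the fundamental solution. If $t$ is odd, then $(t+1)/2=ay^2$ and $(t-1)/2=bx^2$ with $ab=D$. Here $a\ne1$ by minimality, and we put $e=a$. If $t$ is even, then $D\equiv3\bmod4$, and $t+1=ay^2$, $t-1=bx^2$ with $ab=D$. Then we put $e=2a$.

In both cases $e=(ay)^2-Dx^2$ is a positive squarefree divisor of $D_0m$, and $e\neq1$. One of $e$ and $em$ has squarefree part $e'$ prime to $q$, and $(e',D)_v=1$ for all $v$. By \eqref{genus} and the invertibility of $A$, we have $e'=1$. Thus $e=m$. This is odd, so we are in the first case, with $a=m$ and $b=d_0$.
\end{proof}

If $\ell^3\mid y$, then $-d_0x^2=1-my^2$ is a non-zero square in $\Q_\ell$. So the second condition in \eqref{goal} only concerns the set $S$ of primes $\ell\mid f$ which split in $F$.

\begin{claim}\label{recip}
For $\ell\in S$ there are classes $\gamma_\ell\in\Gamma(k)$ and signs $\kappa_\ell$, depending only on $(k,s)$, with the following properties. The $\gamma_\ell$ are independent modulo the image of $\Q^*$. If $q$ satisfies \eqref{local} and $my^2-d_0x^2=1$ with $\ell^3\mid y$, then $\psi_{\gamma_\ell}(\fq)=\kappa_\ell$ for both primes $\fq\mid q$.
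\end{claim}

\begin{proof}[Proof of Claim \ref{recip}]
Put $\ell'=\ell^*$ if $\ell$ is odd, and $\ell'=8$ if $\ell=2$. In the latter case $d_0\equiv7\bmod8$ and $2^*=-4$. Since $A$ is invertible, there is a set $I$ of rows with $\prod_{v\in I}A_{vw}=\leg{\ell'}w$ for all $w\mid D_0k$, $w\ne\ell$. Put $r=r_\ell=\ell'I^*$. For such $w$, this equation says that
\begin{equation}\label{rlocal}
r\in\Q_w^{*2}\ \text{ if }w\notin I,\qquad rD\in\Q_w^{*2}\ \text{ if }w\in I .
\end{equation}

Take any $q$ satisfying \eqref{local}. By \eqref{local} and \eqref{rlocal}, we have $(r,m)_v=1$ for $v\ne q$. By the product formula this also holds at $q$, so $r$ is a square in $\Q_q$.

Next, $(r,-D)_v=1$ at every finite place, and hence everywhere. At $q$ this is clear, and at $\ell$ the number $-D$ is a square. At the other primes dividing $D_0k$ use \eqref{rlocal}. At the remaining primes $D$ is a unit and $\Q_v(\sqrt r)$ is unramified.

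Thus $(r,-d_0)_v=1$ for all $v$, and $r$ is the norm of some $\gamma\in F^*$. Multiplying $\gamma$ by a rational number, we arrange that $\gamma_\ell=\gamma$ lies in $\Gamma(k)$. Its norm is still $r$ up to a square. The number $r_\ell$ has odd valuation at $\ell$ and even valuation at the other primes of $S$. This proves the independence.

Suppose now that $\ell^3\mid y$. Put $\theta=1+x\sqrt{-d_0}$, so that $\theta+\bar\theta=2$ and $\theta\bar\theta=my^2$. For a rational prime $w$, let $c_w$ be the product of the Hilbert symbols $(\theta,\gamma)$ at the places of $F$ above $w$. Then $\prod_wc_w=1$, and we compute each factor.

If $w\nmid2dm$, both $\theta$ and $\gamma$ have even valuations above $w$. So $c_w=1$.

If $w\mid2d$, put $y'=y\sqrt m\in\Z_w$, so that $y'^2-d_0x^2=1$. As $x\ne0$, we have $y'\ne-1$. The identity $(\theta+y')^2=\theta\,(2+2y')$ and the projection formula give
\[
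c_w=(2+2y',r)_w .
\]
There are three cases.
\begin{itemize}
\item If $w=\ell$, then $1+y'$ is a square, so $c_\ell=(2,r)_\ell$.
\item If $w\ne\ell$ and $w\mid D_0$, then $r$ is $1$ or $d_0$ up to squares in $\Q_w$. Since $2+2y'=(1+y')^2-d_0x^2$, we get $c_w=1$.
\item If $w\ne\ell$ and $w\nmid D_0$, then $\Q_w(\sqrt r)$ is unramified. The numbers $(y'\pm1)/2$ lie in $\Z_w$; for $w=2$ this uses $d_0\equiv1\bmod4$. They are coprime and have product $d_0(x/2)^2$. So $2+2y'$ has even valuation, and $c_w=1$.
\end{itemize}

If $p\mid m$, one prime $\fp$ above $p$ divides $\theta$. Up to squares, $\theta$ equals $2$ at $\bar\fp$ and $2m$ at $\fp$. Hence $c_p=(2,r)_p\,(m,\gamma)_\fp$. Since $(m,r)_p=1$, this expression is unchanged when $\fp$ is replaced by $\bar\fp$. For $p\mid k$ it depends only on the class of $m$ in $\Q_p^*/\Q_p^{*2}$, which is fixed by \eqref{local}. For $p=q$ it equals $\psi_\gamma(\fq)$.

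The claim follows with $\kappa_\ell=(2,r)_\ell\prod_{p\mid k}c_p$.
\end{proof}

To finish, let $k\le X^{1/40}$ be regular, with $A(k,s)$ invertible. Impose on $q$ the conditions \eqref{local}, together with $\psi_{\gamma_\ell}(\fq)=-\kappa_\ell$ for $\ell\in S$. These amount to $\omega(k)+O(1)$ independent conditions. By Claim \ref{regular}, they hold for
\[
\gg \frac{X}{2^{\omega(k)}k\log X}
\]
primes $q\in(X/2k,X/k]$. By Claims \ref{solve} and \ref{recip}, each resulting $m=kq$ satisfies \eqref{goal}.

The integer $m$ determines its largest prime factor $q$, and hence $k$ and $s$. By Claim \ref{invertible}, the number of these $m$ is
\[
\gg\frac X{\log X}\bigl(W_0(X^{1/40})-O(1)\bigr)\gg\frac X{\sqrt{\log X}} .
\]
This proves Proposition \ref{pell}. \qed

\section{Proof of Proposition \ref{wall}}

Here $\Lambda$ has signature $(3,1)$, and constants depend only on the deformation class. The family $\varphi$ plays no role, and we use (W) but not (B). Let $z$ be a wall class. The form
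\[
\|x\|^2=(x^2)+2(x,z)^2/|(z^2)|
\]
is positive definite of determinant $|\det\Lambda|$, and $|(x,y)|\le\|x\|\|y\|$.

\begin{claim}\label{short}
There is $h\in\Lambda$ with $(h^2)>0$ and $\|h\|\le K$, where $K$ is independent of $z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{short}]
Let $v_1,\dots,v_4$ realize the successive minima. By Minkowski's theorem, $\prod\|v_i\|$ is bounded. We have $\|v_2\|\ge1$, since $\Lambda$ is integral and has no isotropic plane. We have $\|v_1\|\|v_4\|\ge1$, since $(v_1,v_i)\ne0$ for some $i$. So $\|v_3\|$ is bounded, and the Gram matrix of $v_1,v_2,v_3$ lies in a finite set.

The real span of these three vectors meets the positive definite space $z^\perp$. Hence some integral combination of them, with bounded coefficients, has positive square.
\end{proof}

By surjectivity of the period map and the projectivity criterion \cite{Hu}, there is a projective marked manifold $Y$ with $\NS(Y)\otimes\Q=\Q h+\Q z$. By (W), we may assume that $z^\perp$ contains a boundary ray $\R_{\ge0}b$ of its nef cone, with $(b^2)=1$. Let $R$ be the extremal ray of curves on which $b$ vanishes. Changing the sign of $h$ if necessary, we have $0<(h,b)\le K$.

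The reflection in a prime exceptional divisor $E$ is integral \cite[Section 6]{Ma}. If $(h,E)<0$, reflecting $h$ lowers its product with a fixed integral ample class, and does not raise $(h,b)$. After finitely many such steps, $(h,E)\ge0$ for all $E$. Then $h$ is nef and big, hence semiample, on a hyperk\"ahler manifold $X$ birational to $Y$ \cite{MZ}. The map $X\dashrightarrow Y$ is an isomorphism in codimension one, and we use it to identify divisors.

If $h\cdot R<0$, the contraction of $R$ is small, because $h$ is movable. In that case we replace $Y$ by the flop, which exists by \cite{BCHM} and is a hyperk\"ahler manifold by \cite{Na}. So we may assume that $h\cdot R\ge0$. If $h\cdot R=0$, we take $X=Y$.

Let $u$ be the multiple of $z$ with $(u^2)=-1$ and $u\cdot R<0$. Then $h=h_1b-h_2u$, with $0\le h_2<h_1\le K$. As $(h^2)\ge1$, we have $h_1-h_2\ge1/(2K)$. Choose a rational class
\[
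\alpha=a_1b+a_2u,\qquad \frac1{8K}<a_2<a_1<\frac1{4K}.
\]
Both $\alpha$ and $h-\alpha$ lie in the positive cone, so they are big. Let $D$ and $D'$ be effective $\Q$-divisors on $X$ in these classes, and let $D_Y$ be the transform of $D$ on $Y$.

\begin{claim}\label{klt}
The pair $(Y,\tau D_Y)$ is klt for a rational number $\tau>0$ independent of $z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{klt}]
The class $h$ is the pull-back of an ample Cartier divisor $A$ under a crepant birational morphism $X\to\overline X$. The variety $\overline X$ has canonical singularities and trivial canonical class. By \cite{Ko}, a multiple of $A$ depending only on the dimension is very ample. Its degree is bounded, by $(h^2)\le K^2$ and the Fujiki relation.

On a canonical variety of fixed dimension, Birkar's theorem \cite[Theorem 1.8]{Bi} gives a uniform positive lower bound for the log canonical thresholds of effective divisors $\R$-linearly equivalent to a very ample divisor of bounded degree. Now $D+D'$ is the pull-back of an effective divisor $\Q$-linearly equivalent to $A$. So $(X,\tau(D+D'))$ is klt for a uniform $\tau$, and hence so is $(X,\tau D)$. This settles the case $h_2=0$.

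Let $h_2>0$, and take a common resolution $p:W\to X$, $p':W\to Y$. For a divisor $P$ on $X$, the exceptional divisor $E(P)=p^*P-p'^*P_Y$ depends linearly on the class of $P$. Since $h$ is nef on $X$ and $b$ is nef on $Y$, the negativity lemma gives $E(h)\le0\le E(b)$. Since
\[
\alpha=\Bigl(a_1+\frac{a_2h_1}{h_2}\Bigr)b-\frac{a_2}{h_2}\,h,
\]
we get $p'^*D_Y\le p^*D$. As $K_{W/X}=K_{W/Y}$, the pair $(Y,\tau D_Y)$ is klt as well.
\end{proof}

The ray $R$ is negative for $K_Y+\tau D_Y\equiv\tau\alpha$. By the cone theorem \cite[Theorem 3.7]{KM}, it contains a rational curve $C$ with $\tau|\alpha\cdot C|\le2\dim Y$. The class of $C$ in the dual lattice $\Lambda^*$ is of type $(1,1)$ and orthogonal to $b$, so it equals $\mu z$ for some $\mu\ne0$. Since $z$ is primitive, $|\mu|\ge1/|\det\Lambda|$. Finally $|\alpha\cdot C|=a_2|\mu|\sqrt{|(z^2)|}$, and therefore
\[
\sqrt{|(z^2)|}\le\frac{16K\,|\det\Lambda|\,\dim Y}{\tau}.
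\]
This proves Proposition \ref{wall}. \qed

\end{document}
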